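\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\Qscr}{\mathscr{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Eu}{\overline{\mathrm{E}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\LBr}{\mathrm{LBr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ShBr}{\mathbf{Br}}
\newcommand{\ShLBr}{\mathbf{LBr}}
\newcommand{\ShPic}{\mathbf{Pic}}
\newcommand{\glone}{\mathfrak{gl}_1}
\newcommand{\slone}{\mathfrak{sl}_1}
\newcommand{\kb}{\overline{\kappa}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

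\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Units, flat base change, and the local Brauer group\\ of topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau, Meier, and Stojanoska that determines the local Brauer groups of $\TMF$ and of the derived moduli stack of elliptic curves up to a finite $2$-group. The proof computes no Picard sheaf of $\TMF$. It also shows that the first group has index at most $16$ in the second.

\paragraph{Mathematics Subject Classification 2010:} 14F22, 14H52, 55N34, 55P43.
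\end{abstract}

\tableofcontents

\section{Introduction}

Azumaya algebras entered homotopy theory and derived geometry through work of Baker--Richter--Szymik~\cite{brs} and To\"en~\cite{toen}. Over a commutative ring spectrum $T$, their Morita classes form the Brauer group $\Br(T)$. If $T$ is connective, each class dies on an \'etale cover~\cite{ag}. Without connectivity, the classes that do so form a subgroup $\LBr(T)$, the \emph{local Brauer group} of Antieau--Meier--Stojanoska~\cite{ams}.

Let $\Mscr$ be the moduli stack of elliptic curves and $\Oscr$ the Goerss--Hopkins--Miller sheaf on it, with global sections $\TMF$. One can ask for a Brauer class to die on an \'etale cover of $\Spec\pi_0\TMF=\Spec\ZZ[j]$, or only on an \'etale cover of $\Mscr$. This gives two groups $\LBr(\TMF)\subseteq\LBr(\Mscr,\Oscr)$. Our aim is a new proof of the following result, which is the main theorem of~\cite{ams} with an explicit bound on the index added.

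\begin{theorem}[Proposition~\ref{prop:affine}, Theorem~\ref{thm:main}]\label{thm:intro}
Pullback is an isomorphism $\Br(\TMF)\cong\Br(\Mscr,\Oscr)$. The subgroups $\LBr(\TMF)\subseteq\LBr(\Mscr,\Oscr)$ have the following properties.
\begin{enumerate}
\item[{\rm (1)}] With $2$ inverted, they coincide and are isomorphic to $\ZZ/3$.
\item[{\rm (2)}] Localized at $2$, each of them surjects onto $(\ZZ/2)^\infty$ with kernel of order at most $8$, and the first has index at most $16$ in the second.
\end{enumerate}
Hence both are infinitely generated torsion groups, and $\Br(\TMF)$ is infinitely generated.\footnote{The last sentence of \cite[Theorem 1.3]{ams}, presented there as a consequence of the rest, is printed with the word ``torsion'' applied to $\Br(\TMF)$. We read it as a statement about the local groups, which is what is proved there. Whether $\Br(\TMF)$ is larger than $\LBr(\Mscr,\Oscr)$ is left open in \cite[Question 1.5]{ams}, and neither that paper nor this one shows that further classes would be torsion.}
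\end{theorem}

The proof in~\cite{ams} first shows, by gluing compact generators, that cohomological Brauer classes on $(\Mscr,\Oscr)$ come from Azumaya algebras. It then reads off $\LBr(\Mscr,\Oscr)$ from the Picard spectral sequence computed by Mathew--Stojanoska~\cite{ms}. To reach $\LBr(\TMF)$, it runs this spectral sequence again in \'etale sheaves on the $j$-line, using at the prime $3$ a power operation formula of Heard--Mathew--Stojanoska~\cite{hms}. Further spectral sequences assemble the cohomology of the resulting sheaves. The direct computation of $\LBr(\TMF)$ there also uses purity and class field theory to control a differential into $\HH^3(\Spec\ZZ[j],\Gm)$.

We work instead with one spectral sequence of abelian groups. It computes a group $G(A)$ for each flat $\TMF$-algebra $A$, and we use its naturality in $A$. There are three points.
\begin{enumerate}
\item[(a)] There are inclusions $\LBr(\TMF)\subseteq\LBr(\Mscr,\Oscr)\subseteq G(\TMF)$, and the theorem for the outer groups implies it for the middle one. So no representability theorem on $\Mscr$ is needed.
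\item[(b)] At $2$, any nine classes in a certain subgroup of index at most $2$ land in a group of order at most $8$ after an explicit \'etale extension. Two of them must become equal, which bounds the index.
\item[(c)] At $3$, we need one differential to hit a given class after an \'etale extension. Over $\TMF[z]$ this differential produces a polynomial in $z$. Over $\TMF[z]/z^2$ its linear term is seen to be the usual differential for $\pi_*\TMF$. The polynomial is therefore nonconstant, and it takes the required value at a root of unity.
\end{enumerate}

The inputs, all of them also used in~\cite{ams}, are stated where they are needed. They are \'etale descent for Brauer spaces, the $0$-affineness of $(\Mscr,\Oscr)$, the classical Picard and Brauer groups of $\Mscr$, the Picard groups of regular even periodic rings, the descent spectral sequence for $\pi_*\TMF$, and two general facts about $\glone$ from~\cite{ms}. We use no result of~\cite{ams}, and we do not need the computation of $\Pic(\TMF)$.

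Several ideas are inherited. Gepner--Lawson~\cite{gl} found Brauer classes in the negative part of a Picard spectral sequence. The pattern of surviving rows in Section~\ref{sec:ss} is that of \cite[Theorem 8.2]{ams}, and the quadratic differential is that of \cite[Section 8.2]{ms}. Proposition~\ref{prop:affine}(i) is proved much as \cite[Theorem 5.4]{ams}, and the Artin--Schreier equation behind (b) occurs in \cite[Section 6]{ams}. The sandwich (a), the counting in (b), and the argument (c) are new as far as we know.

\paragraph{Conventions.}
Cohomology is \'etale cohomology, and commutative ring spectra are $\mathbb{E}_\infty$-rings. We write $\glone T$ for the spectrum of units of $T$ and $\slone T=\tau_{\geq1}\glone T$. Totalizations of spectra are formed in all spectra, so they may have negative homotopy groups. The group $(\ZZ/2)^\infty$ is a countably infinite direct sum. In a spectral sequence, $\E_r^{s,t}$ lies in \emph{row} $s$ and \emph{column} $t-s$, and $d_r$ maps it to $\E_r^{s+r,t+r-1}$.

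\section{Local Brauer groups and units}\label{sec:units}

In this section, we place both local Brauer groups inside a homotopy group of a spectrum built from units.

\subsection{Brauer groups and $0$-affineness}

An algebra $D$ over a commutative ring spectrum $T$ is \textbf{Azumaya} if it is dualizable and faithful as a $T$-module and $D\otimes_TD^{\mathrm{op}}\to\mathrm{End}_T(D)$ is an equivalence. The \textbf{Brauer space} $\ShBr(T)$ is the space of invertible compactly generated $T$-linear stable $\infty$-categories. These are the categories $\Mod_D$ for $D$ Azumaya, so $\pi_0\ShBr(T)=\Br(T)$; moreover, $\Omega\ShBr(T)$ is the Picard space $\ShPic(T)$~\cite{ag}. Thus there is a natural equivalence
\begin{equation}\label{eq:cover}
\tau_{\geq3}\ShBr(T)\simeq\Omega^\infty\Sigma^2\slone T.
\end{equation}
The functor $\ShBr$ is an \'etale sheaf, because compactly generated linear categories satisfy \'etale descent \cite[Theorem 2.16]{ae}.

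Fix an \'etale cover of $\Mscr$ by an affine scheme. Its \v{C}ech nerve consists of affine schemes, and evaluating $\Oscr$ on it gives a cosimplicial commutative $\TMF$-algebra $\Oscr^\bullet$. For a $\TMF$-algebra $A$, put $\Oscr_A^\bullet=\Oscr^\bullet\otimes_{\TMF}A$. The $0$-affineness theorem of Mathew--Meier~\cite{mm} says that $\Mod_{\TMF}\to\mathrm{QCoh}(\Mscr,\Oscr)=\Tot\Mod_{\Oscr^\bullet}$ is a symmetric monoidal equivalence. Passing to $A$-modules gives
\begin{equation}\label{eq:affine}
\Mod_A\simeq\Tot\Mod_{\Oscr_A^\bullet}.
\end{equation}

\begin{definition}
For a commutative $\TMF$-algebra $A$, let
\[\ShBr'(A)=\Tot\ShBr(\Oscr_A^\bullet),\qquad S(A)=\Tot\slone\Oscr_A^\bullet,\qquad G(A)=\pi_{-2}S(A).\]
By descent, $\ShBr'(\TMF)$ is the space of global sections of $\ShBr$ on $(\Mscr,\Oscr)$. As in~\cite{ams}, we single out three subgroups of $\pi_0\ShBr'(\TMF)$. The group $\Br(\Mscr,\Oscr)$ consists of the classes of quasi-coherent algebras that are Azumaya on every affine \'etale chart. The group $\LBr'(\Mscr,\Oscr)$ consists of the classes that die on an \'etale cover of $\Mscr$. Their intersection is $\LBr(\Mscr,\Oscr)$.
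\end{definition}

There are natural maps $\ShBr(A)\to\ShBr'(A)$ and, by~\eqref{eq:cover}, $G(A)\to\pi_0\ShBr'(A)$.

\begin{proposition}\label{prop:affine}
The map $\Br(\TMF)\to\pi_0\ShBr'(\TMF)$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] It is injective with image $\Br(\Mscr,\Oscr)$.
\item[{\rm (ii)}] A class lies in the image of $\LBr(\TMF)$ if and only if there is an \'etale cover $\{\TMF\to A_i\}$ such that it dies in each $\pi_0\ShBr'(A_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If an Azumaya algebra $D$ maps to zero, there are compatible linear equivalences $\Mod_{\Oscr_D^\bullet}\simeq\Mod_{\Oscr^\bullet}$. Totalizing gives $\Mod_D\simeq\Mod_{\TMF}$ by~\eqref{eq:affine}. Next, every quasi-coherent algebra on $(\Mscr,\Oscr)$ comes from a $\TMF$-algebra. Each of the three Azumaya conditions holds in $\Tot\Mod_{\Oscr^\bullet}$ if it holds termwise. This proves (i).

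Both $\ShBr$ and $\ShBr'$ are pointed sheaves on the small \'etale site of $\TMF$, the latter because it is a limit of sheaves. By~\eqref{eq:affine}, the map between them is an equivalence on loop sheaves. A map of pointed connected sheaves is an equivalence if it is one on loops. So the two subsheaves of locally trivial points agree, and taking $\pi_0$ of global sections gives (ii).
\end{proof}

\subsection{The algebraic contribution}

We recall three facts. Here $\omega=\pi_2\Oscr$ is the Hodge bundle.
\begin{enumerate}
\item[(A1)] The groups $\Pic(\Mscr)$ and $\Pic(\Mscr[\tfrac12])$ are cyclic of order $12$, generated by $\omega$~\cite{fo}.
\item[(A2)] We have $\HH^2(\Mscr,\Gm)=0$~\cite{am} and $\HH^1(\Mscr,\ZZ/2)=0$.\footnote{The second vanishing is well known; here is a proof. Since $\Mscr$ is normal, a double cover is determined by its restriction to $\Mscr[\frac12]$. By (A1) and Kummer theory, this restriction adjoins a square root of $d$ or $d\Delta$ with $d\in\{\pm1,\pm2\}$. The cover must be unramified at every $\ZZ_2$-point. In the first case this forces $d=1$. In the second, the curves $y^2+y=x^3$ and $y^2+xy=x^3+1$, of discriminants $-27$ and $-433$, force both $d=1$ and $d=-1$.}
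\item[(A3)] The sheafification of $U\mapsto\Pic(\Oscr(U))$ on $\Mscr$ is $\ZZ/2$, generated by $\Sigma\Oscr$. Indeed, an invertible module over an even periodic ring with regular noetherian $\pi_0$ is locally a shift of the ring (\cite{br}, \cite[Section 2.4]{ms}).
\end{enumerate}

\begin{proposition}\label{prop:units}
The map $G(\TMF)\to\pi_0\ShBr'(\TMF)$ is injective with image $\LBr'(\Mscr,\Oscr)$. Moreover, the image of $\pi_{-1}S(\TMF)\to\Pic(\TMF)$ contains $\Sigma^{24}\TMF$.
\end{proposition}

\begin{proof}
On affine schemes $U$ \'etale over $\Mscr$, consider the fiber sequence of presheaves
\[\tau_{\geq3}\ShBr(\Oscr(U))\to\tau_{\geq1}\ShBr(\Oscr(U))\to\tau_{[1,2]}\ShBr(\Oscr(U)).\]
The homotopy presheaves of $U\mapsto\slone\Oscr(U)$ are quasi-coherent and so have no higher cohomology on affines. Hence each Postnikov stage of this presheaf is a sheaf of spectra, and so is their limit. By~\eqref{eq:cover}, the first term above is therefore already a sheaf, with global sections $\Omega^\infty\Sigma^2S(\TMF)$.

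The second term sheafifies to the subsheaf of locally trivial points of $\ShBr$. By (A3), the third sheafifies to a connected $2$-truncated sheaf $\Qscr$ with $\pi_1\Qscr=\ZZ/2$ and $\pi_2\Qscr=\Gm$. Taking global sections gives an exact sequence
\[\pi_{-1}S(\TMF)\to\Pic(\TMF)\to\pi_1\Qscr(\Mscr)\to G(\TMF)\to\LBr'(\Mscr,\Oscr)\to\pi_0\Qscr(\Mscr).\]
The last group vanishes by (A2). In the exact sequence $0\to\Pic(\Mscr)\to\pi_1\Qscr(\Mscr)\to\ZZ/2$, the class of $\Sigma\TMF$ maps to the generator of $\ZZ/2$, and its double is $\pi_0\Sigma^2\Oscr=\omega^{-1}$. By (A1), $\pi_1\Qscr(\Mscr)$ is thus cyclic of order $24$, generated by the image of $\Sigma\TMF$. Both claims follow.
\end{proof}

From now on, we use Propositions~\ref{prop:affine} and~\ref{prop:units} to write
\begin{equation}\label{eq:sandwich}
\LBr(\TMF)\subseteq\LBr(\Mscr,\Oscr)\subseteq G(\TMF).
\end{equation}

\section{The unit spectral sequence of $\TMF$}\label{sec:ss}

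In this section, we describe $G(A)$ when $A$ is a \textbf{flat} commutative $\TMF$-algebra. This means that $R=\pi_0A$ is flat over $\pi_0\TMF=\ZZ[j]$ and that $\pi_*A=\pi_*\TMF\otimes_{\ZZ[j]}R$. \'Etale algebras are flat, and every \'etale $\ZZ[j]$-algebra is $\pi_0$ of one \cite[Theorem 7.5.0.6]{ha}.

\subsection{The additive spectral sequence}

The Bousfield--Kan spectral sequence of $\Oscr^\bullet$ is the descent spectral sequence
\[\E_2^{s,t}=\HH^s(\Mscr,\pi_t\Oscr)\Longrightarrow\pi_{t-s}\TMF.\]
It is $\ZZ[j]$-linear, it vanishes for odd $t$, and its rows $s>0$ are killed by $24$. It is obtained from the computation of Hopkins--Mahowald and Bauer \cite[Sections 5--8]{bauer} by inverting $\Delta^{24}$; see also~\cite{konter}, and~\cite{cdn} for a complete derivation. We need the following part of it. The standard classes lie in these positions, with $\alpha,\beta$ the $3$-primary ones and $\mu=[a_1^2\eta]$; recall that $j=c_4^3\Delta^{-1}$.
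\[
\begin{array}{c|cc|cccccc|cc}
&c_4&\Delta&\eta&\nu&\mu&\epsilon&\kappa&\kb&\alpha&\beta\\\hline
\text{column}&8&24&1&3&5&8&14&20&3&10\\
\text{row}&0&0&1&1&1&2&2&4&1&2
\end{array}
\]

\begin{theorem}[\cite{bauer,cdn}]\label{thm:additive}
Localized at $2$, the descent spectral sequence has the following properties.
\begin{enumerate}
\item[{\rm (a)}] We have $\E_2^{4,2}=0$. The groups $\E_2^{3,2}$ and $\E_2^{6,4}$ are free $\FF_2[j]$-modules on $a=\eta^2\mu c_4^2\Delta^{-1}$ and $b=\eta^2\kb\Delta^{-1}$, respectively. The differential $d_3\mu=\eta^4$ and the relations $\mu^2=\eta^2c_4$ and $c_4\kb=\eta^4\Delta$ give
\[d_3a=jb,\qquad d_3b=0,\qquad a^2=j^2b.\]
\item[{\rm (b)}] In rows $s\geq4$, the page $\E_4=\E_5$ is killed by $j$ and is the direct sum of the cyclic groups generated by
\[g\,\kb^m\Delta^n,\qquad m\geq1,\quad n\in\ZZ,\quad g\in\{1,\eta,\eta^2,\eta^3,\nu,\nu^2,\nu^3,\epsilon,\kappa,\eta\kappa,\nu\kappa\}.\]
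These have order $8$ for $g=1$, order $4$ for $g=\nu$, and order $2$ otherwise. The classes $g$ and $\kb$ are permanent cycles, and $d_5\Delta=\pm\nu\kb$.
\item[{\rm (c)}] The page $\E_{24}$ vanishes in rows $s\geq24$.
\end{enumerate}
Localized at $3$, it has the following properties.
\begin{enumerate}
\item[{\rm (d)}] In rows $s>0$, the page $\E_2=\E_5$ is killed by $j$ and agrees with $\FF_3[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2)$. We have $d_5\Delta=\pm\alpha\beta^2$. For $x=\alpha\beta^2\Delta^{-1}\in\E_2^{5,4}$ and $y=\beta^7\Delta^{-3}\in\E_2^{14,12}$, there is a nonzero differential $d_9x=\pm y$.
\item[{\rm (e)}] The page $\E_{10}$ vanishes in rows $s\geq9$.
\end{enumerate}
\end{theorem}

\subsection{High filtrations}

Let $A$ be flat with $\pi_0A=R$. Partial totalizations are finite limits and commute with $-\otimes_{\TMF}A$. So the spectral sequence of $\Oscr_A^\bullet$ is $\E_r(A)=\E_r\otimes_{\ZZ[j]}R$. We write $\Eu_r(A)$ for the spectral sequence of $\slone\Oscr_A^\bullet$ and call it the \textbf{unit spectral sequence}. It is natural in $A$. We have $\Eu_2^{s,t}(A)=\E_2^{s,t}(A)$ for $t\geq2$, and $\Eu_2^{s,t}(A)=0$ otherwise.

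The two general facts about units that we use are these.

\begin{theorem}[{\cite[Corollary 5.2.3 and Theorem 6.1.1]{ms}}]\label{thm:ms}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] For $n\geq2$, there is an equivalence $\tau_{[n,2n-1]}\glone T\simeq\tau_{[n,2n-1]}T$, natural in the commutative ring spectrum $T$, inducing the usual identification of homotopy groups.
\item[{\rm (2)}] Let $T^\bullet$ be a cosimplicial commutative ring spectrum and $u\in\E_3^{3,2}$ a class in its spectral sequence. In the spectral sequence of $\glone T^\bullet$, the $d_3$-differential of the corresponding class is $d_3u+u^2$.
\end{enumerate}
\end{theorem}

Write $B_r^{s,t}\subseteq Z_r^{s,t}\subseteq\E_2^{s,t}$ for the boundaries and cycles with $\E_{r+1}^{s,t}=Z_r^{s,t}/B_r^{s,t}$. The next lemma is a form of \cite[Comparison Tool 5.2.4]{ms}.

\begin{lemma}\label{lem:compare}
If $r\geq 2$ and $t\geq2r$, then $Z_r^{s,t}$ and $B_r^{s,t}$ are the same for the additive and the unit spectral sequence. In particular, $\Eu_{r+1}^{s,t}(A)=\E_{r+1}^{s,t}\otimes_{\ZZ[j]}R$.
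\end{lemma}

\begin{proof}
For any cosimplicial spectrum $X^\bullet$, we have $\E_2^{s,t}=\pi_{t-s}\Tot\tau_{[t,t]}X^\bullet$. The subgroup $Z_r^{s,t}$ is the image of $\pi_{t-s}\Tot\tau_{[t,t+r-1]}X^\bullet$, and $B_r^{s,t}$ is the kernel of the map to $\pi_{t-s}\Tot\tau_{[t-r+1,t]}X^\bullet$. If $t\geq2r$, each of these two intervals lies in one of the form $[n,2n-1]$, so Theorem~\ref{thm:ms}(1) applies.
\end{proof}

\begin{corollary}\label{cor:converge}
The unit spectral sequence has $d_r=0$ for $r\geq46$. It converges strongly to $\pi_*S(A)$, with a finite filtration in each degree. The groups $\pi_{-1}S(A)$ and $G(A)$ are killed by a power of $6$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:compare} and Theorem~\ref{thm:additive}(c),(e), we have $\Eu_{24}^{s,t}(A)=0$ when $s\geq24$ and $t\geq46$. This region contains the target of every $d_r$ with $r\geq46$, which gives strong convergence \cite[Theorem 7.1]{boardman}. It also contains all but finitely many spots of each column. Finally, the negative columns lie in rows $s>0$, which are killed by $24$.
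\end{proof}

\subsection{The $2$-torsion}

For a $\ZZ[j]$-algebra $R$, let $C(R)$ be the cokernel of the additive map
\[R/2\to R/2,\qquad f\mapsto jf+j^2f^2.\]

\begin{proposition}\label{prop:two}
For flat $A$ with $\pi_0A=R$, there is a natural homomorphism $\lambda\colon G(A)_{(2)}\to C(R)$ whose kernel has cardinality at most $|R/(2,j)|^3$. For $A=\TMF$, the image of $\lambda$ is isomorphic to $(\ZZ/2)^\infty$.
\end{proposition}

\begin{proof}
We localize at $2$ and go up column $-2$ of the unit spectral sequence. Its lowest possible entry is in row $4$ and vanishes by Theorem~\ref{thm:additive}(a).

Row $6$ is $(R/2)\,b$. The only differential that can enter it is the $d_3$ from $(R/2)\,a$. By Theorem~\ref{thm:ms}(2), this is
\[fa\mapsto f\,d_3a+f^2a^2=(jf+j^2f^2)\,b.\]
The $d_3$ leaving row $6$ is zero, since its image $B_3^{9,6}$ is the same as in the additive spectral sequence by Lemma~\ref{lem:compare}. Thus $\Eu_\infty^{6,4}(A)\subseteq\Eu_4^{6,4}(A)=C(R)$. We let $\lambda$ be the resulting edge homomorphism.

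Above row $6$ we have $t\geq6$, so $\Eu_4(A)=\E_4\otimes_{\ZZ[j]}R$ there. The columns of $\kb$ and $\Delta$ are divisible by $4$. Hence only $g=\eta^2,\nu^2,\kappa$ in Theorem~\ref{thm:additive}(b) contribute to column $-2$, and they do so in the rows congruent to $6,10,18$ modulo $24$, respectively. Rows $s\geq48$ vanish on $\Eu_{24}$, as in Corollary~\ref{cor:converge}. What remains is one copy of $R/(2,j)$ on each of five classes:
\[
\begin{array}{c|ccccc}
\text{row}&10&18&30&34&42\\\hline
\text{class}&\nu^2\kb^2\Delta^{-2}&\kappa\kb^4\Delta^{-4}&\eta^2\kb^7\Delta^{-6}&\nu^2\kb^8\Delta^{-7}&\kappa\kb^{10}\Delta^{-9}
\end{array}
\]
The last two involve odd powers of $\Delta$, so the additive $d_5$ sends them to the nonzero classes $\nu^3\kb^9\Delta^{-8}$ and $\nu\kappa\kb^{11}\Delta^{-10}$. By Lemma~\ref{lem:compare}, these two spots vanish on $\Eu_6(A)$. So $\ker\lambda$ is filtered by three subquotients of $R/(2,j)$.

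Now let $A=\TMF$. Each $d_r$ with $r\geq5$ leaving row $6$ has finite target by Lemma~\ref{lem:compare} and Theorem~\ref{thm:additive}(b), and only finitely many of them are nonzero. Hence the image of $\lambda$ has finite index in the countable $\FF_2$-vector space $C(\ZZ[j])$. This space is infinite: a nonzero polynomial $jf+j^2f^2$ has even degree, so the odd powers of $j$ are linearly independent in it.
\end{proof}

\subsection{The $3$-torsion}

\begin{proposition}\label{prop:three}
For flat $A$ with $\pi_0A=R$, the formula $d_9(fx)=\varphi_A(f)\,y$ in the unit spectral sequence defines an additive map $\varphi_A\colon R/(3,j)\to R/(3,j)$, and $G(A)_{(3)}\cong\coker\varphi_A$. Both the map and the isomorphism are natural in $A$. Moreover, $\varphi_{\TMF}=0$, so that $G(\TMF)_{(3)}\cong\ZZ/3$.
\end{proposition}

\begin{proof}
We localize at $3$. By Theorem~\ref{thm:additive}(d), the columns $-1$, $-2$, $-3$ of $\Eu_2(A)$ consist of one copy of $R/(3,j)$ in each row congruent to $5$, $14$, $19$ modulo $24$, respectively. All but the lowest entry in each of these columns vanish on $\Eu_{10}$, by Lemma~\ref{lem:compare} and Theorem~\ref{thm:additive}(e). The $d_5$ from row $14$ to row $19$ is zero, since $Z_5^{14,12}$ is the same as in the additive spectral sequence, where $y$ is a permanent cycle. So the only differential that can leave row $5$, or enter or leave row $14$, is the $d_9$ between them. This gives $\varphi_A$ and the description of $G(A)_{(3)}$.

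An equivalence of modules $\Sigma^{24m}\TMF\simeq\TMF$ gives a unit in $\pi_{24m}\TMF$. Its image in $\HH^0(\Mscr,\omega^{12m})=\ZZ[j]\Delta^m$ must be $\pm\Delta^m$. As $d_5\Delta^m=\pm m\alpha\beta^2\Delta^{m-1}$, this forces $3\mid m$. By Proposition~\ref{prop:units}, the torsion group $\pi_{-1}S(\TMF)$ therefore has nonzero $3$-primary part. Only $x$ can detect it, so $x$ is a permanent cycle in the unit spectral sequence and $\varphi_{\TMF}=0$.
\end{proof}

Although $\varphi_{\TMF}$ vanishes, the additive differential $d_9x=\pm y$ reappears over the dual numbers. For a commutative ring spectrum $T$, put
\[T[z]=T\otimes\Sigma^\infty_+\mathbb{N},\qquad T[z]/z^2=T\otimes\Sigma^\infty\{0,1,z\},\]
where $\{0,1,z\}$ is the pointed commutative monoid with base point $0$ and $z^2=0$. There is an evident map $T[z]\to T[z]/z^2$ of commutative $T$-algebras, and both are free as $T$-modules. The following standard lemma is the spectral version of the identity $(1+uz)(1+vz)=1+(u+v)z$.

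\begin{lemma}\label{lem:dual}
There is an equivalence $\slone(T[z]/z^2)\simeq\slone T\oplus\tau_{\geq1}T$, natural in $T$, inducing the decomposition $\pi_tT\oplus(\pi_tT)z$ on homotopy groups.
\end{lemma}

\begin{proof}
For a finite pointed set $I$, make $\{0,1\}\vee I$ into a pointed commutative monoid in which all products of elements of $I$ are zero. Let $K(I)$ be the fiber of the split augmentation $\glone(T\otimes\Sigma^\infty(\{0,1\}\vee I))\to\glone T$. Subtracting $1$ identifies the space $\Omega^\infty K(I)$ with $\Omega^\infty(T\otimes\Sigma^\infty I)$, naturally in $I$ and $T$. In particular, $K$ takes wedges to products. So $I\mapsto\Omega^\infty K(I)$ is Segal's $\Gamma$-space both for the connective spectrum $K(S^0)$ and for $\tau_{\geq0}T$. Hence $\glone(T[z]/z^2)\simeq\glone T\oplus\tau_{\geq0}T$, and we apply $\tau_{\geq1}$.
\end{proof}

\begin{lemma}\label{lem:nonconstant}
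The polynomial $P(z)=\varphi_{\TMF[z]}(z)\in\FF_3[z]$ satisfies $P(z)\equiv\pm z\pmod{z^2}$.
\end{lemma}

\begin{proof}
By naturality, $P(z)$ modulo $z^2$ is $\varphi_{\TMF[z]/z^2}(z)$. By Lemma~\ref{lem:dual}, the multiples of $z$ form a summand of the unit spectral sequence of $\TMF[z]/z^2$, namely the spectral sequence of $\tau_{\geq1}\Oscr^\bullet$. This summand maps to the spectral sequence of $\Oscr^\bullet$, sending $zx$ to $x$ and $zy$ to $y$. Theorem~\ref{thm:additive}(d) now gives $d_9(zx)=\pm zy$.
\end{proof}

\section{The local Brauer groups of $\TMF$ and $(\Mscr,\Oscr)$}

It remains to show that $\LBr(\TMF)$ fills up almost all of $G(\TMF)$. For a prime $p$, call an \'etale $\TMF$-algebra $A$ a \textbf{$p$-cover} if $\Spec(\pi_0A/p)\to\Spec\FF_p[j]$ is surjective.

\begin{lemma}\label{lem:criterion}
Let $p\in\{2,3\}$. If $\xi\in G(\TMF)_{(p)}$ dies in $G(A)$ for some $p$-cover $A$, then $\xi\in\LBr(\TMF)$.
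\end{lemma}

\begin{proof}
The algebras $A$ and $\TMF[\frac1p]$ form an \'etale cover of $\TMF$, and $G(\TMF[\frac1p])_{(p)}=0$ by Propositions~\ref{prop:two} and~\ref{prop:three}. Since $G\to\pi_0\ShBr'$ is natural, Proposition~\ref{prop:affine}(ii) applies.
\end{proof}

\begin{proposition}\label{prop:index}
The group $\LBr(\TMF)$ contains $G(\TMF)_{(3)}$, and $\LBr(\TMF)_{(2)}$ has index at most $16$ in $G(\TMF)_{(2)}$.
\end{proposition}

\begin{proof}
\emph{The prime $3$.} By Lemma~\ref{lem:nonconstant}, $P$ is nonconstant and $P(0)=0$. So there is a $\zeta\in\overline{\FF}_3^\times$ with $P(\zeta)=1$. Its order $n$ is prime to $3$. Let $h\in\ZZ[z]$ lift the quotient of $z^n-1$ by the minimal polynomial of $\zeta$ over $\FF_3$, and put
\[A=(\TMF\otimes\Sigma^\infty_+\ZZ/n)[\tfrac1{nh}],\qquad\text{so that}\qquad\pi_0A=\ZZ[j,z,\tfrac1{nh}]/(z^n-1).\]
Then $A$ is \'etale and $\pi_0A/3=\FF_3(\zeta)[j]$, so $A$ is a $3$-cover. The monoid map $\mathbb{N}\to\ZZ/n$ gives a map $\TMF[z]\to A$ of commutative $\TMF$-algebras. By naturality, $\varphi_A(\zeta)=P(\zeta)=1$. Hence the map $\FF_3=\coker\varphi_{\TMF}\to\coker\varphi_A$ is zero, and Lemma~\ref{lem:criterion} gives the first claim.

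\emph{The prime $2$.} Taking constant terms is a well-defined map $C(\ZZ[j])\to\FF_2$. Let $G_0\subseteq G(\TMF)_{(2)}$ be the kernel of its composite with $\lambda$; it has index at most $2$. It suffices to show that among any nine elements $\xi_1,\dots,\xi_9\in G_0$, two are congruent modulo $\LBr(\TMF)$.

Choose $g_i\in\ZZ[j]$ such that $\lambda(\xi_i)$ is represented by $jg_i$, and put
\[R=\ZZ[j]\bigl[f_i,\,(1+2jf_i)^{-1}:1\leq i\leq9\bigr]\big/\bigl(f_i+jf_i^2-g_i:1\leq i\leq9\bigr).\]
This is \'etale over $\ZZ[j]$ by the Jacobian criterion. Let $A$ be the \'etale $\TMF$-algebra with $\pi_0A=R$. The equation $f+jf^2=g$ has a solution in an algebraically closed field for all values of $j$ and $g$, so $A$ is a $2$-cover. Modulo $(2,j)$ the equations read $f_i=g_i(0)$, so $R/(2,j)=\FF_2$.

By Proposition~\ref{prop:two}, the kernel of $\lambda$ on $G(A)_{(2)}$ thus has at most eight elements. It contains the images of all nine $\xi_i$, because $jg_i=jf_i+j^2f_i^2$ in $R$. Two of these images coincide, and the corresponding difference lies in $\LBr(\TMF)$ by Lemma~\ref{lem:criterion}.
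\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be $\LBr(\TMF)$ or $\LBr(\Mscr,\Oscr)$. Then $L$ is a torsion group, $L[\frac12]=\LBr(\TMF)[\frac12]\cong\ZZ/3$, and $L_{(2)}$ surjects onto $(\ZZ/2)^\infty$ with kernel of order at most $8$. The index of $\LBr(\TMF)$ in $\LBr(\Mscr,\Oscr)$ is at most $16$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:converge} and Proposition~\ref{prop:three}, $G(\TMF)$ is the torsion group $G(\TMF)_{(2)}\oplus\ZZ/3$. By~\eqref{eq:sandwich} and Proposition~\ref{prop:index}, $L$ contains the summand $\ZZ/3$ and has index at most $16$. Restrict $\lambda$ to $L_{(2)}$. By Proposition~\ref{prop:two}, the kernel has order at most $8$. The image has finite index in $(\ZZ/2)^\infty$ and is therefore itself isomorphic to $(\ZZ/2)^\infty$.
\end{proof}

\begin{remark}
The variants in \cite[Theorems 8.2 and 8.3]{ams} follow formally. Dividing $(\ZZ/2)^\infty$ by a finite subgroup makes the kernel have order exactly $8$. To get a split surjection with finite kernel, note that $2L_{(2)}\subseteq\ker\lambda$ is finite, so the $2$-torsion subgroup $L[2]$ has finite index in $L_{(2)}$. Let $V$ be a complement to $L[2]\cap\ker\lambda$ in $L[2]$. Then $\lambda$ embeds $V$ in the vector space $C(\ZZ[j])$, which retracts onto it. Hence $V\cong(\ZZ/2)^\infty$ is a direct summand of finite index in $L_{(2)}$.
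\end{remark}

\begin{thebibliography}{99}

\bibitem{ae} B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. \textbf{380} (2021), 107600.

\bibitem{ag} B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014), 1149--1244.

\bibitem{am} B.~Antieau and L.~Meier, \emph{The Brauer group of the moduli stack of elliptic curves}, Algebra Number Theory \textbf{14} (2020), 2295--2333.

\bibitem{ams} B.~Antieau, L.~Meier, and V.~Stojanoska, \emph{Picard sheaves, local Brauer groups, and topological modular forms}, arXiv:2210.15743. Numbering refers to the version of October 2022.

\bibitem{br} A.~Baker and B.~Richter, \emph{Invertible modules for commutative $\mathbb{S}$-algebras with residue fields}, Manuscripta Math. \textbf{118} (2005), 99--119.

\bibitem{brs} A.~Baker, B.~Richter, and M.~Szymik, \emph{Brauer groups for commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{216} (2012), 2361--2376.

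\bibitem{bauer} T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. \textbf{13} (2008), 11--40.

\bibitem{boardman} J.~M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239} (1999), 49--84.

\bibitem{cdn} C.~Carrick, J.~M. Davies, and S.~van Nigtevecht, \emph{The descent spectral sequence for topological modular forms}, arXiv:2412.01640.

\bibitem{fo} W.~Fulton and M.~Olsson, \emph{The Picard group of $\Mscr_{1,1}$}, Algebra Number Theory \textbf{4} (2010), 87--104.

\bibitem{gl} D.~Gepner and T.~Lawson, \emph{Brauer groups and Galois cohomology of commutative ring spectra}, Compos. Math. \textbf{157} (2021), 1211--1264.

\bibitem{hms} D.~Heard, A.~Mathew, and V.~Stojanoska, \emph{Picard groups of higher real $K$-theory spectra at height $p-1$}, Compos. Math. \textbf{153} (2017), 1820--1854.

\bibitem{konter} J.~Konter, \emph{The homotopy groups of the spectrum Tmf}, arXiv:1212.3656.

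\bibitem{ha} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{mm} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. \textbf{8} (2015), 476--528.

\bibitem{ms} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. \textbf{20} (2016), 3133--3217.

\bibitem{toen} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}
\end{document}
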